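\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\widehat}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The exponent one half for sets having no solutions\\ of several linear equations}
\author{Claude}
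\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a subset of $\F_p$ avoiding $t$ three--variable linear equations with distinct slopes has size at most $p/t^{1/2-o(1)}$, provided that the slopes have $o(\log t)$ prime factors in a number field of degree $o(\log t)$ and $p$ is large. This includes all integer equations with coefficients polynomial in $t$. The exponent $1/2$ is optimal; the previous exponent was $1/3$. We also show that $o(\log t)$ cannot be replaced by $O(\log t)$, either in the counting form of the result or in its form for three different sets. Applications concern equations in more variables and the equation $a+b=cd$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. For nonzero $a,b,c\in\F_p$ and any $\gamma\in\F_p$, we call $b/a$ the {\it slope} of the equation
\begin{equation}\label{f:eq}
    ax+by+cz=\gamma \,.
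\end{equation}
A set $A\subseteq\F_p$ {\it avoids} (\ref{f:eq}) if there is no solution with $x,y,z\in A$. One equation, or a few of them, can often be avoided by a set of positive density, see \cite{Ruzsa}, \cite{CS}. Shkredov \cite{Sh} studied how fast this density has to decay when the number $t$ of equations grows.

Suppose that the slopes are distinct. Up to a permutation of the variables and a factor $3$ in $t$, this is the non--degeneracy condition of \cite[Theorem 1]{Sh}. Using incidence theorems, Shkredov proved for $|A|\gg p^{39/47}$ that $|A|\ll p/t^\kappa$ with any $\kappa<3/10$. He also gave an example with small integer coefficients in which $|A|\gg p/t^{1/2}$. The Parseval identity yields $\kappa=1/3$, see Remark \ref{r:Parseval}. This is essentially an argument of Schoen recorded in \cite{Sh}, and for the equations $x+\lambda y+z=0$ it is S\'ark\"ozy's theorem \cite{Sarkozy} on $a+b=cd$. The exponent $1/3$ is described in \cite{Sh} as a barrier, and we know of no published improvement.

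We determine the exponent for a wide class of equations. For integer coefficients our main result reads as follows.

\begin{theorem}\label{t:intro}
For every $\eps>0$ there is $C=C(\eps)$ with the following property. Let $2\le H\le p^{1/C}$. Suppose that $A\subseteq\F_p$ avoids $t$ equations $a_jx+b_jy+c_jz=\gamma_j$ with distinct slopes, where $a_j,b_j$ are integers of absolute value at most $H$. If each product $a_jb_j$ has at most $\omega$ distinct prime factors, then
\begin{equation}\label{f:intro1}
    |A|\le C^{\omega+1}\,\frac{p}{t^{1/2-\eps}} \,.
\end{equation}
Without any assumption on the prime factors,
\begin{equation}\label{f:intro2}
    |A|\le CH^\eps\,\frac{p}{t^{1/2}} \,.
\end{equation}
\end{theorem}

Here $c_j\ne0$ and $\gamma_j$ are arbitrary. By (\ref{f:intro2}), the true exponent is $1/2$ for coefficients of size $t^{O(1)}$. Bound (\ref{f:intro1}) does not depend on $H$, so for large $p$ it applies, for example, to primes and prime powers of any size.

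The general Theorem \ref{t:main} allows slopes from a number field of degree $d$, each with at most $\omega$ prime ideal factors. It also allows $x,y,z$ to lie in three different sets, of densities $\delta_1,\delta_2,\delta_3$. Put $\nu=\omega+d$. For large $p$ we obtain
\begin{equation}\label{f:intro3}
    t\le\frac{1}{\delta_1\delta_2}\left(2+\frac1\nu\log\frac{1}{\delta_1\delta_2\delta_3}\right)^{O(\nu)} ,
\end{equation}
whereas the Parseval identity gives $t\ll(\delta_1\delta_2\delta_3)^{-1}$. In particular, the exponent is $1/2$ whenever $\nu=o(\log t)$. The last factor in (\ref{f:intro3}) is sharp up to the constant in $O(\nu)$, see Proposition \ref{p:three} and Remark \ref{r:sharp}.

As in \cite{Sh}, these bounds hold not only for avoided equations but for all equations whose number of solutions is far from the expected value. In this counting form the exponent $1/2$ is false for general coefficients, even for a single set.

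\begin{theorem}\label{t:counter}
There is an absolute constant $c>0$ such that the following holds for every sufficiently large $T$ and every prime $p\ge T$. There are $t\in[T^c,T]$, a set $A\subseteq\F_p$ with
$$
    |A|\ge\frac{p}{t^{1/2-c}} \,,
$$
and $t$ equations $a_jx+b_jy+z=0$ with distinct slopes, each of which has at least $t^c|A|^3/p$ solutions in $A$.
\end{theorem}

The slopes in Theorem \ref{t:counter} have $\nu=O(\log t)$, so our condition $\nu=o(\log t)$ is the right threshold for the counting problem. We do not determine the exponent for strict avoidance by a single set when the coefficients are unrestricted. Nor do our results reach the question, also mentioned in \cite{Sh}, of when a multiplicative subgroup is an additive basis of order two.

The proof in \cite{Sh} bounds the multiplicative energy of the spectrum $B$ of $A$, see also \cite{Sh2}. We bound instead the higher {\it additive} energies of the sets $B\cap\lambda^{-1}B$, on average over the slopes $\lambda$. We cover $B$ by pieces that lift to characteristic zero, and we split each piece according to the primes of the slope under consideration and the archimedean places. The splitting rests on a lemma of Chang \cite{Chang}. Sum--product estimates for numbers with few prime factors were obtained in \cite{HRSZ}, \cite{ABP}, \cite{ZZW}. In our setting this hypothesis is made on the slopes only, and the set $A$ is arbitrary. The examples use the products of units and boxes of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}, which develop a construction of Balog and Wooley \cite{BW}.

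Section \ref{sec:def} fixes the notation. Section \ref{sec:ex} contains the examples, including the proof of Theorem \ref{t:counter}. After three lemmas in section \ref{sec:prel}, we prove the inequality for the spectrum in section \ref{sec:spec} and deduce the main result in section \ref{sec:proof}. The applications are in section \ref{sec:appl}.

\section{Definitions}
\label{sec:def}

A set and its characteristic function are denoted by the same letter. The density of $A\subseteq\F_p$ is $|A|/p$. Logarithms are natural. Put $e(x)=e^{2\pi ix/p}$, and for $f:\F_p\to\mathbb C$ let
$$
    \FF f(r)=\frac1p\sum_xf(x)e(-rx)\,,\qquad \|f\|_q^q=\frac1p\sum_x|f(x)|^q \,.
$$
For functions of the frequency we write $\|a\|^2=\sum_r|a(r)|^2$. Thus $\|\FF A\|^2$ equals the density of $A$.

Let $A_1,A_2,A_3\subseteq\F_p$ have positive densities $\delta_1,\delta_2,\delta_3$. After division by $a$, equation (\ref{f:eq}) takes the form $x+\lambda y+\mu z=\gamma$. The number $N$ of its solutions in $A_1\times A_2\times A_3$ satisfies
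\begin{equation}\label{f:count}
    \frac N{p^2}-\delta_1\delta_2\delta_3=\sum_{r\ne0}\FF A_1(r)\FF A_2(\lambda r)\FF A_3(\mu r)e(\gamma r) \,.
\end{equation}
We call the equation {\it irregular} for $(A_1,A_2,A_3)$ if (\ref{f:count}) is at least $\delta_1\delta_2\delta_3/2$ in absolute value. The triple {\it avoids} the equation if $N=0$. An avoided equation is irregular.

Throughout, $K$ is a number field of degree $d$ with ring of integers $\OO$, and $\gp$ is a prime ideal with $\OO/\gp=\F_p$. A bar denotes reduction modulo $\gp$. The letter $\sigma$ runs over the $d$ embeddings of $K$ into $\mathbb C$, and $v_\gq$ is the valuation at a prime ideal $\gq$. For $x\in K^*$ let $\omega(x)$ be the number of $\gq$ with $v_\gq(x)\ne0$, and define the height
$$
    H(x)=\prod_\sigma\max\{1,|\sigma x|\}\prod_\gq\max\{1,\Nm\gq^{-v_\gq(x)}\} \,.
$$
Its standard properties (see \cite[Chapter 1]{BG}) are
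\begin{equation}\label{f:height}
    H(x^{-1})=H(x)\,,\quad H(xy)\le H(x)H(y)\,,\quad H\Big(\sum_{i=1}^nx_i\Big)\le n^d\prod_{i=1}^nH(x_i) \,.
\end{equation}
If $K=\Q$, then $H(m/n)=\max\{|m|,|n|\}$ for coprime $m,n$, and the divisor bound gives
\begin{equation}\label{f:divisor}
    C^{\omega(x)}\ll_{C,\eps}H(x)^\eps \,.
\end{equation}

\begin{definition}
For a finite nonempty set $\Lambda\subset K^*$ put
$$
    H(\Lambda)=\max_{\lambda\in\Lambda}H(\lambda)\,,\qquad \nu(\Lambda)=d+\max_{\lambda\in\Lambda}\omega(\lambda) \,.
$$
For an integer $k\ge2$, let $\Lambda_k$ be the set of all products of at most $k$ elements of $\Lambda\cup\Lambda^{-1}$, including the empty product. We call $\Lambda$ {\rm $k$--admissible} if $p>(2k)^dH(\Lambda)^{2k^2}$.
\end{definition}

For $K=\Q$ and $2\le H\le p^{1/(3k^2)}$, every set with $H(\Lambda)\le H$ is $k$--admissible.

Finally, put
$$
    \OO(X)=\{x\in\OO : \max_\sigma|\sigma x|\le X\}\,,\qquad
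    U(Y)=\{u\in\OO^* : \max_\sigma\big|\log|\sigma u|\big|\le Y\} \,.
$$
Distinct elements of $\OO$ are at distance at least $1$ in the norm $\max_\sigma|\sigma x|$ on the $d$--dimensional space $K\otimes\R$. A comparison of volumes therefore gives
\begin{equation}\label{f:packing}
    |\OO(X)|\le(2X+1)^d \,.
\end{equation}
In section \ref{sec:ex} we write $F\lesssim G$ if $F\le C^dG$ for an absolute constant $C$, and $F\approx G$ if $F\lesssim G\lesssim F$.

\section{Examples}
\label{sec:ex}

We begin with a version of the example from \cite{Sh}.

\begin{example}\label{ex:interval}
Fix $n\ge3$, let $p$ be large and $1\le H<\sqrt p$. The set $A=\{x : 1\le x<p/(nH)\}$ avoids $a_1x_1+\dots+a_nx_n=0$ for all integers $1\le a_i\le H$, because the left--hand side lies strictly between $0$ and $p$. Its density is $\gg1/H$. There are $\gg H^n$ pairwise non--proportional equations here, and $\gg H^2$ distinct slopes $a_2/a_1$.
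\end{example}

Hence the exponent in Theorem \ref{t:intro} is optimal. The other two examples need fields of large degree.

\begin{lemma}\label{l:fields}
For every prime $p$ larger than an absolute constant and every $d=2^j\ge2$, there is a totally real field $K$ of degree $d$ in which $p$ splits completely, and such that
\begin{equation}\label{f:balls}
    |\OO(X)|\approx X^d\,,\qquad |U(Y)|\approx Y^{d-1}\qquad\mbox{for all } X,Y\ge1 \,.
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Lemmas 3.1, 3.3, 3.5]{BSSZ}, in a totally real field with discriminant $\Delta$ we have
$$
    |\OO(X)|\ge X^d\Delta^{-1/2}\,,\qquad Y^{d-1}d^{-1/2}\Delta^{-1}\le|U(Y)|\le10(5Y+1)^{d-1} \,.
$$
In view of (\ref{f:packing}), it suffices to arrange $\Delta\lesssim1$.

We use the Golod--Shafarevich criterion with split places, see \cite{Maire}, \cite[Section 5]{TV}. Let $F$ be a number field and $\Sigma$ a finite set of its places containing the infinite ones. Let $g$ and $h$ be the $2$--ranks of the $\Sigma$--class group and of the group of $\Sigma$--units. If $g>2+2\sqrt{h+1}$, then $F$ has an infinite unramified pro--$2$ extension in which all places of $\Sigma$ split completely.

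Fix coprime integers $D_1,D_2$, each a product of twenty distinct primes congruent to $1$ modulo $4$. For $p>D_1D_2$, some $D\in\{D_1,D_2,D_1D_2\}$ is a square modulo $p$. Take $F=\Q(\sqrt D)$, and let $\Sigma$ consist of the two real places and the two primes above $p$. Then $h=4$. By genus theory the class group of $F$ has $2$--rank at least $18$, so $g\ge16$ and the criterion applies. The resulting extension has a subfield $K\supseteq F$ of degree $d$ over $\Q$. It is totally real, $p$ splits completely in it, and $\Delta=D^{d/2}$.
\end{proof}

In the rest of this section $K$ is such a field, embedded in $\R^d$ by $x\mapsto(\sigma x)_\sigma$. A box is a product of $d$ intervals.

\begin{lemma}\label{l:box}
Let $\ga$ be a nonzero fractional ideal and $\Pi$ a box of volume $V$. If $V\ge\Nm\ga$, then $|\Pi\cap\ga|\le2^dV/\Nm\ga$. If $0\in\Pi$, then for any $V$ the box contains at most $2^dV/\Nm\ga$ nonzero elements of $\ga$.
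\end{lemma}
\begin{proof}
A nonzero element of $\ga$ has norm at least $\Nm\ga$ in absolute value. So a box of volume less than $\Nm\ga$ contains at most one point of $\ga$. If $V\ge\Nm\ga$, cut each side of $\Pi$ into $\lfloor(V/\Nm\ga)^{1/d}\rfloor+1$ equal parts and apply this to the small boxes.
\end{proof}

In the next example the first two sets have densities independent of $Y$, while the number of avoided equations grows like $Y^{d-1}$.

\begin{proposition}\label{p:three}
There is an absolute constant $C$ such that the following holds for $d=2^j\ge2$, $Y\ge C$ and any prime $p\ge e^{CYd}$. There are $A_1,A_2,A_3\subseteq\F_p$ with densities
$$
    \delta_1\ge1/2\,,\qquad\delta_2\ge C^{-d}\,,\qquad e^{-CYd}\le\delta_3\le e^{-2Yd} \,,
$$
such that $(A_1,A_2,A_3)$ avoids $x+\bar uy+z=0$ for all $u\in U(Y)$. These equations have distinct slopes, and there are at least $C^{-d}Y^{d-1}$ of them.
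\end{proposition}
\begin{proof}
Write $U=U(Y)$. The difference of two elements of $U$ has norm at most $(2e^Y)^d<p$ in absolute value, so the slopes are distinct. Their number is given by (\ref{f:balls}).

Let $S$ be the largest integer with $|U(2Y)|(15S)^d\le p/2$. Then $S\ge e^{2Y}$ and $Y^{d-1}S^d\approx p$. Put $Q=3S+\OO(S)\subset[2S,4S]^d$, so that $|U||Q|\approx p$. Define
$$
    A_1=\F_p\setminus\overline{U(2Y)\OO(5S)}\,,\qquad A_2=\overline{UQ}\,,\qquad A_3=\overline{\OO(Se^{-2Y})} \,.
$$
For $u,u'\in U$, $q\in Q$ and $z\in\OO(Se^{-2Y})$ we have
$$
    -(uu'q+z)=uu'\Big(-q-\frac z{uu'}\Big)\in U(2Y)\OO(5S) \,.
$$
Hence all the equations are avoided. The choice of $S$ gives $\delta_1\ge1/2$. Since $(2S)^d<p$, reduction is injective on $\OO(S)$, and the bounds for $\delta_3$ follow from (\ref{f:packing}) and (\ref{f:balls}).

To bound $\delta_2$, let $E$ be the number of solutions of $uq\equiv u'q'\pmod\gp$ with $u,u'\in U$ and $q,q'\in Q$. If $uq=u'q'$, then $u'/u=q/q'\in\OO(2)$. So there are $\lesssim|U||Q|\approx p$ solutions of this kind.

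For the other solutions fix $u,u'$ and put $w=u'/u$. Then $\xi=q-wq'$ is a nonzero element of $\gp$ with $|\sigma\xi|\le8S\max\{1,|\sigma w|\}$. By Lemma \ref{l:box} there are $\lesssim S^dH(w)/p$ possibilities for $\xi$. Given $\xi$, the element $q'$ lies in a box with sides $2S/\max\{1,|\sigma w|\}$. The volume of this box is $(2S)^d/H(w)\ge1$, so there are $\lesssim S^d/H(w)$ possibilities for $q'$. Altogether,
$$
    E\lesssim p+|U|^2S^{2d}/p\lesssim p \,.
$$
The Cauchy--Schwarz inequality now gives $|A_2|\ge(|U||Q|)^2/E\gtrsim p$.
\end{proof}

To obtain a single set, we combine the units with the fractions of Example \ref{ex:interval}.

\begin{proof}[Proof of Theorem \ref{t:counter}]
Let $Y$ be a large constant, to be fixed at the end. The constants in $\lesssim$ do not depend on it. Let $d\ge8$ be a power of two and let $p\ge e^{CYd}$, where $C$ is a large absolute constant. Put
$$
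    U=U(Y)\,,\qquad M=\lceil e^{3Y}\rceil\,,\qquad P=3M+\OO(M)\subset[2M,4M]^d \,.
$$

We first show that $|P/P|\approx M^{2d}$. By Lemma \ref{l:box}, $|P\cap\ga|\le(8M)^d/\Nm\ga$ for each nonzero ideal $\ga$. So the number of pairs $(m,n)\in P^2$ that generate an ideal of norm greater than $Z$ is at most
$$
    (8M)^{2d}\sum_{\Nm\ga>Z}\Nm\ga^{-2}\le(8M)^{2d}Z^{-1/2}\zeta(3/2)^d \,.
$$
For a suitable $Z\lesssim1$ this is at most $|P|^2/2$. Take one of the remaining pairs $(m,n)$, and let $\ga$ be the ideal it generates. Every pair in $P^2$ with the same quotient has the form $(\xi m,\xi n)$ with $0\ne\xi\in\ga^{-1}\cap[0,2]^d$. By Lemma \ref{l:box} there are at most $4^dZ$ such $\xi$. This proves the claim.

Let $\Lambda=U\cdot(P/P)$ and $t=|\Lambda|$. If $u\xi=u'\xi'$ with $u,u'\in U$ and $\xi,\xi'\in P/P$, then $u'/u\in\OO(4)$. Hence
\begin{equation}\label{f:t}
    t\approx Y^{d-1}M^{2d} \,.
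\end{equation}
For each element of $\Lambda$ choose one representation $u_0m/n$ and take the equation
\begin{equation}\label{f:popular}
    nx-u_0my+z=0 \,.
\end{equation}
Since $p>(32e^YM^2)^d$, the coefficients are nonzero and the slopes are distinct modulo $\gp$.

For a positive integer $S$ put
$$
    A_S=U(2Y)\OO(5MS)\,\cup\,\OO(YMS) \,.
$$
Then $|A_S|\approx(YMS)^d$. We count solutions of (\ref{f:popular}) in $A_S$. Fix $u\in U$. The additive map $(x',y',z)\mapsto nx'-my'+z/u$ sends $\OO(MS/2)^2\times\OO(YMS/2)$ into $\OO(5M^2S)$. Take its largest fibre and subtract one point of the fibre from all its points. This gives $\gtrsim Y^dM^dS^{2d}$ zeros of the map in $\OO(MS)^2\times\OO(YMS)$. Each zero yields a solution $(x,y,z)\in A_S^3$ of (\ref{f:popular}), namely
$$
    x=u(Sm+x')\,,\qquad y=uu_0^{-1}(Sn+y') \,.
$$
All conjugates of $x/u$ lie in $[MS,5MS]$. So if two units $u$ lead to the same solution, their quotient lies in $\OO(5)$. Summing over $u$, we find $\gtrsim Y^{2d-1}M^dS^{2d}$ distinct solutions. Thus each equation has at least $\rho|A_S|^2$ solutions in $A_S$, where
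$$
    \rho=C_1^{-d}Y^{-1}M^{-d}
$$
and $C_1\ge1$ is absolute.

Choose the largest $S$ with $|A_S|\le2^{-d}\rho p$. It exists because $p\ge e^{CYd}$, and by maximality $|A_S|\approx\rho p$. We have $p\ge M^d|A_S|\gtrsim(YM^2S)^d$, while differences of elements of $A_S$ lie in $\OO(10e^{2Y}MS)$. For large $Y$ it follows that reduction modulo $\gp$ is injective on $A_S$. Let $A=\overline{A_S}$ and $\delta=|A|/p$. Each of our equations has at least $\rho|A|^2\ge2^d|A|^3/p$ solutions in $A$, and by (\ref{f:t}),
$$
    t\delta^2\gtrsim Y^{d-3}\ge Y^{d/2} \,.
$$
Fix $Y$ so large that $t\delta^2\ge2^d$. Then $2^d\le t\le e^{CYd}$.

Given $T$, take for $d$ the largest power of two with $e^{CYd}\le T$. Then $2^d\ge T^{2c}\ge t^{2c}$ with $c=(\log2)/(4CY)$, and all assertions follow.
\end{proof}

The slopes of (\ref{f:popular}) have at most $2d\log_2(4M)$ prime ideal factors. So $\nu(\Lambda)=O(\log t)$, as stated in the introduction.

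\section{Preliminaries}
\label{sec:prel}

For a finitely supported function $u:K^*\to[0,\infty)$ put
$$
    \T_k(u)=\sum_{x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}}u(x_1)\cdots u(x_{2k}) \,.
$$
For $\ell$--adic valuations on $\Z$, the next lemma is due to Chang \cite{Chang}; see \cite{BC} for related results in number fields. Her proof works at the archimedean places too, and the constant does not depend on the field.

\begin{lemma}\label{l:Chang}
Let $k\ge2$. Let $\phi:K^*\to\Z$ be either a valuation $v_\gq$ or one of the functions
$$
    \phi_\sigma(x)=\left\lfloor\frac{\log|\sigma x|}{\log2k}\right\rfloor .
$$
Let $u_j$ be the restriction of $u$ to $\{\phi=j\}$. Then
$$
    \T_k(u)^{1/k}\le6k^2\sum_j\T_k(u_j)^{1/k} \,.
$$
\end{lemma}
\begin{proof}
In any solution of $x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}$ there are indices $i\ne i'$ with $|\phi(x_i)-\phi(x_{i'})|\le1$. Indeed, the smallest valuation occurs at least twice, and the largest of the numbers $|\sigma x_i|$ is at most $2k-1$ times the second largest.

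The support of $u$ generates a free abelian group of finite rank. On the dual torus, with its probability measure, put $F(\chi)=\sum_xu(x)\chi(x)$, and define $F_j$ from $u_j$ in the same way. Then $\T_k(u)=\|F\|_{2k}^{2k}$. Summing over the pair $\{i,i'\}$ and applying H\"older's inequality, we get
$$
    \|F\|_{2k}^{2k}\le\binom{2k}2\sum_{|j-j'|\le1}\int|F_j||F_{j'}||F|^{2k-2}
    \le6k^2\|F\|_{2k}^{2k-2}\sum_j\|F_j\|_{2k}^2 \,,
$$
which is the required bound.
\end{proof}

The second lemma is the ball growing argument familiar from graph algorithms, see \cite{Awerbuch}.

\begin{lemma}\label{l:balls}
Let a finite graph, possibly with loops, have vertex set $B$ and positive vertex weights $w$. Suppose that $w(B)\le Ww(r)$ for all $r\in B$. Then for any integer $k\ge1$ there are sets $V_1,\dots,V_n\subseteq B$, each contained in a ball of radius $k$, such that every edge has both ends in some $V_i$ and
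$$
    \sum_iw(V_i)\le W^{1/k}w(B) \,.
$$
\end{lemma}
\begin{proof}
Take any vertex, and let $D_j$ be the ball of radius $j$ around it. Since $w(D_k)\le Ww(D_0)$, there is $0\le j<k$ with $w(D_{j+1})\le W^{1/k}w(D_j)$. Put $V_1=D_{j+1}$. It contains both ends of every edge meeting $D_j$. Delete $D_j$ and repeat in the remaining graph until no vertex is left. The deleted sets partition $B$, which gives the bound.
\end{proof}

The last lemma lets us pass from $\F_p$ to $K$.

\begin{lemma}\label{l:lift}
Let $\Lambda$ be $k$--admissible. Then reduction modulo $\gp$ is an injection of $\Lambda_k$ into $\F_p^*$. Moreover, for $\lambda\in\Lambda$ and $x,y,x_i\in\Lambda_k$, each of the relations
$$
    y=\lambda x\,,\qquad x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}
$$
holds in $K$ if and only if it holds modulo $\gp$.
\end{lemma}
\begin{proof}
If $\xi\in K^*$ and $v_\gp(\xi)\ne0$, then $H(\xi)=H(\xi^{-1})\ge p$. By (\ref{f:height}), each of $x$, $x-y$, $y-\lambda x$ and $x_1+\dots+x_k-x_{k+1}-\dots-x_{2k}$ is either zero or has height at most $(2k)^dH(\Lambda)^{2k^2}<p$.
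\end{proof}

\section{The spectrum and its dilates}
\label{sec:spec}

Fix $k\ge2$ and a finite nonempty set $\Lambda\subset K^*$. Write $\nu=\nu(\Lambda)$ and $\omega=\nu-d$. For $\lambda\in\Lambda$, a {\it $\lambda$--cell} is a common level set in $K^*$ of the $d$ functions $\phi_\sigma$ and of those valuations $v_\gq$ for which $v_\gq(\lambda)\ne0$. The partition into cells depends on $\lambda$, and at most $\nu$ functions are used to define it.

\begin{lemma}\label{l:cells}
Let $a,b:K^*\to[0,\infty)$ be supported on $\Lambda_k$. Then
$$
    \sum_{\lambda\in\Lambda}\ \sum_{\lambda\text{\rm--cells }\cell}\Big(\sum_{r\in\cell}a(r)b(\lambda r)\Big)^2\le(9k^2)^\nu\|a\|^2\|b\|^2 \,.
$$
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the term corresponding to $\lambda$ and $\cell$ is at most $\sum_{r\in\cell}a(r)^2\sum_{s\in\lambda\cell}b(s)^2$. So it suffices to prove that for fixed $r,s\in\Lambda_k$ there are at most $(9k^2)^\nu$ elements $\lambda\in\Lambda$ such that $r$ and $s/\lambda$ lie in the same $\lambda$--cell.

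Put $\xi=s/r$. Such a $\lambda$ satisfies
$$
    v_\gq(\lambda)\in\{0,v_\gq(\xi)\}\ \mbox{ for all }\gq\,,\qquad
    \frac1{2k}<|\sigma(\lambda/\xi)|<2k\ \mbox{ for all }\sigma \,.
$$
By the first condition, the fractional ideal $(\lambda)$ is determined by a choice of at most $\omega$ of the prime ideals occurring in $\xi$. Since $\omega(\xi)\le2k\omega$, the number of choices is at most
$$
    \sum_{j\le\omega}\binom{2k\omega}j\le(2ek)^\omega\le(9k^2)^\omega \,.
$$
By the second condition, the quotient of two such $\lambda$ with the same ideal is a unit in $\OO(4k^2)$. By (\ref{f:packing}) there are at most $(9k^2)^d$ of these units.
\end{proof}

We can now prove the inequality on which all our upper bounds rest. It will be applied with $B$ the set of large Fourier coefficients.

\begin{theorem}\label{t:spec}
Let $\Lambda$ be $k$--admissible, and let $a,b:\F_p\to\mathbb C$ be supported on a set $B\subseteq\F_p^*$. Put
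\begin{equation}\label{f:G}
    G_\lambda(x)=\sum_ra(r)b(\bar\lambda r)e(rx) \,.
\end{equation}
Then
\begin{equation}\label{f:spec1}
    \sum_{\lambda\in\Lambda}\|G_\lambda\|_{2k}^2\le7k^{10\nu}|B|^{2/k}\|a\|^2\|b\|^2 \,.
\end{equation}
If $K=\Q$, then for every $\eps>0$ we also have
\begin{equation}\label{f:spec2}
    \sum_{\lambda\in\Lambda}\|G_\lambda\|_\infty^2\ll_{k,\eps}H(\Lambda)^\eps|B|^{2/k}\|a\|^2\|b\|^2 \,.
\end{equation}
\end{theorem}
\begin{proof}
The norms $\|\cdot\|_{2k}$ and $\|\cdot\|_\infty$ of a trigonometric polynomial do not decrease when its coefficients are replaced by nonnegative majorants. So we may assume that $a,b\ge0$. We may also assume that $\|a\|=\|b\|=1$.

Join $r,s\in B$ by an edge if $s=\bar\lambda r$ for some $\lambda\in\Lambda\cup\Lambda^{-1}$. Give $r$ the weight $w(r)=a(r)^2+b(r)^2+1/|B|$, so that $w(B)=3$. Lemma \ref{l:balls} with $W=3|B|$ provides sets $V_i$ with
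\begin{equation}\label{f:cover}
    \sum_i\|aV_i\|\,\|bV_i\|\le\frac12\sum_iw(V_i)\le\frac32(3|B|)^{1/k} \,.
\end{equation}
Define $G_{\lambda,i}$ by (\ref{f:G}) with $aV_i$, $bV_i$ in place of $a$, $b$. Every edge lies in some $V_i$, so the coefficients of $\sum_iG_{\lambda,i}$ majorize those of $G_\lambda$. By Minkowski's inequality, for $q\in\{2k,\infty\}$,
\begin{equation}\label{f:Mink}
    \Big(\sum_\lambda\|G_\lambda\|_q^2\Big)^{1/2}\le\sum_i\Big(\sum_\lambda\|G_{\lambda,i}\|_q^2\Big)^{1/2} .
\end{equation}

Fix $i$. Since $V_i$ lies in a ball of radius $k$, we have $V_i\subseteq z\overline{\Lambda_k}$ for some $z\in\F_p^*$. For $x\in\Lambda_k$ put $a'(x)=(aV_i)(z\bar x)$ and $b'(x)=(bV_i)(z\bar x)$, and let $a',b'$ vanish elsewhere on $K^*$. Put $u_\lambda(x)=a'(x)b'(\lambda x)$. Lemma \ref{l:lift} shows that $\|a'\|=\|aV_i\|$, $\|b'\|=\|bV_i\|$ and
$$
    \|G_{\lambda,i}\|_{2k}^{2k}=\T_k(u_\lambda)\,,\qquad\|G_{\lambda,i}\|_\infty=\sum_xu_\lambda(x) \,.
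$$
Apply Lemma \ref{l:Chang} successively with the at most $\nu$ functions that define the $\lambda$--cells. On each cell use the trivial bound $\T_k(u)\le(\sum_xu(x))^{2k}$. This gives
$$
    \|G_{\lambda,i}\|_{2k}^2\le(6k^2)^\nu\sum_{\lambda\text{--cells }\cell}\Big(\sum_{x\in\cell}u_\lambda(x)\Big)^2 .
$$
Sum over $\lambda$ and apply Lemma \ref{l:cells}. As $54k^4\le k^{10}$, we obtain
$$
    \sum_\lambda\|G_{\lambda,i}\|_{2k}^2\le k^{10\nu}\|aV_i\|^2\|bV_i\|^2 \,.
$$
Now (\ref{f:spec1}) follows from (\ref{f:Mink}) and (\ref{f:cover}), because $\frac94\cdot3^{2/k}<7$.

Now let $K=\Q$ and $H=H(\Lambda)$. We count the $\lambda$--cells meeting $\Lambda_k$. On this set $\phi_\sigma$ takes $O(k\log2H)$ values. Also $\prod_\ell\ell^{|v_\ell(x)|}\le H^{2k}$ for $x\in\Lambda_k$, the product being over primes. So for any $\theta>0$, the vector of valuations of $x$ at the primes of $\lambda$ takes at most
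$$
    H^{2k\theta}\Big(\sum_{j\in\Z}2^{-\theta|j|}\Big)^\omega
$$
values. Take $\theta$ small and use (\ref{f:divisor}). It follows that $O_{k,\eps}(H^{\eps/2})$ cells meet $\Lambda_k$. The Cauchy--Schwarz inequality over these cells, Lemma \ref{l:cells} and (\ref{f:divisor}) give
$$
    \sum_\lambda\|G_{\lambda,i}\|_\infty^2\ll_{k,\eps}H^\eps\|aV_i\|^2\|bV_i\|^2 \,.
$$
Again (\ref{f:Mink}) and (\ref{f:cover}) finish the proof.
\end{proof}

\begin{remark}
For $a=b=B$, inequality (\ref{f:spec1}) is a sum--product statement: few of the sets $B\cap\bar\lambda^{-1}B$ have large $k$--fold additive energy. Inequality (\ref{f:spec2}) bounds the sizes of these sets, and it is close in spirit to the results on products of rationals in \cite{BKS}, \cite{Cilleruelo}. No such bound on sizes holds independently of the height. For $\Lambda=\{2^j : 1\le j\le n\}$, $B=\overline\Lambda$ and large $p$, the left--hand side of (\ref{f:spec2}) has order $n^3$. This is why (\ref{f:intro1}) needs the additive argument.
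\end{remark}

\section{The proof of the main result}
\label{sec:proof}

\begin{theorem}\label{t:main}
Let $k\ge2$, let $\Lambda\subset K^*$ be $k$--admissible, and put $\nu=\nu(\Lambda)$. Let $A_1,A_2\subseteq\F_p$ have densities $\delta_1,\delta_2>0$, and let $0<\delta_3\le1$. Suppose that for each $\lambda\in\Lambda$ there are a set $A_3$ of density at least $\delta_3$ and an equation of slope $\bar\lambda$ which is irregular for $(A_1,A_2,A_3)$. Then
\begin{equation}\label{f:main}
    |\Lambda|\le\frac{2^{14}k^{10\nu}}{\delta_1\delta_2}\,(\delta_1\delta_2\delta_3)^{-5/k} \,.
\end{equation}
\end{theorem}
\begin{proof}
Put $\eta=\delta_1\delta_2\delta_3$ and
$$
    B=\big\{r\ne0 : \max\{|\FF A_1(r)|,|\FF A_2(r)|\}\ge\eta/8\big\} \,.
$$
By the Parseval identity, $|B|\le128\eta^{-2}$. Let $a,b$ be the restrictions of $\FF A_1,\FF A_2$ to $B$, so that $\|a\|^2\le\delta_1$ and $\|b\|^2\le\delta_2$. Define $G_\lambda$ by (\ref{f:G}).

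Fix $\lambda\in\Lambda$. Let $x+\bar\lambda y+\mu z=\gamma$ be the corresponding equation, and let $\alpha\ge\delta_3$ be the density of the corresponding set $A_3$. The terms of (\ref{f:count}) with $r\notin B$ contribute at most
$$
    \frac\eta8\sum_r|\FF A_2(\bar\lambda r)||\FF A_3(\mu r)|\le\frac\eta8
$$
in absolute value. The same holds for the terms with $\bar\lambda r\notin B$. The equation is irregular, so the remaining terms satisfy
$$
    \frac{\delta_1\delta_2\alpha}4\le\Big|\sum_ra(r)b(\bar\lambda r)\FF A_3(\mu r)e(\gamma r)\Big|
    =\Big|\frac1p\sum_{z\in A_3}G_\lambda(\gamma-\mu z)\Big| \,.
$$
By H\"older's inequality the right--hand side is at most $\alpha^{1-1/(2k)}\|G_\lambda\|_{2k}$. Hence
\begin{equation}\label{f:lower}
    \|G_\lambda\|_{2k}^2\ge\frac1{16}\,\delta_1^2\delta_2^2\delta_3^{1/k} \,.
\end{equation}
Sum over $\lambda$ and apply (\ref{f:spec1}) with $|B|^{2/k}\le128\eta^{-4/k}$. We get
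$$
    |\Lambda|\,\delta_1\delta_2\delta_3^{1/k}\le16\cdot7\cdot128\,k^{10\nu}\eta^{-4/k} \,,
$$
and (\ref{f:main}) follows because $\delta_3\ge\eta$.
\end{proof}

Taking $k=\lceil2+L/\nu\rceil$ with $L=\log(1/\eta)$, we obtain (\ref{f:intro3}).

\begin{corollary}\label{c:main}
Let $L=\log(1/(\delta_1\delta_2\delta_3))$. If the hypotheses of Theorem \ref{t:main} hold with $k=\lceil2+L/\nu\rceil$, then
$$
    |\Lambda|\le(\delta_1\delta_2)^{-1}(2+L/\nu)^{C\nu} \,,
$$
where $C$ is an absolute constant.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Let $\delta=|A|/p>0$, $K=\Q$ and $\Lambda=\{b_j/a_j\}$. Then $|\Lambda|=t$, $H(\Lambda)\le H$ and $\nu\le\omega+1$. Take $k=\max\{2,\lceil4/\eps\rceil\}$. If $C\ge3k^2$, then $\Lambda$ is $k$--admissible, and Theorem \ref{t:main} gives
$$
    t\le2^{14}k^{10(\omega+1)}\delta^{-2-15/k} \,.
$$
Since $(2+15/k)^{-1}\ge1/2-\eps$, we get $\delta\le2^7k^{5(\omega+1)}t^{-1/2+\eps}$, which proves (\ref{f:intro1}). For (\ref{f:intro2}), apply this with $\eps/4$ in place of $\eps$, and use $t\le2H^2$ together with (\ref{f:divisor}).
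\end{proof}

\begin{remark}\label{r:sharp}
Corollary \ref{c:main} is sharp up to the value of $C$, even for avoided equations. In Proposition \ref{p:three} the slopes are units of height at most $e^{Yd}$, so $\nu=d$ and admissibility holds for all large $p$. Moreover, $L/\nu$ has order $Y$, and for large $Y$
$$
    |\Lambda|\,\delta_1\delta_2\ge Y^{d/4}\ge(2+L/\nu)^{c\nu}
$$
with an absolute $c>0$. Here $\nu$ may be any power of two greater than $1$, and $L/\nu$ may be arbitrarily large.
\end{remark}

\begin{remark}\label{r:Parseval}
The proof of (\ref{f:lower}) works for $k=1$ and for any slope in $\F_p^*$. Summing over all slopes, we have $\sum_\lambda\|G_\lambda\|_2^2=\|a\|^2\|b\|^2$. Hence there are $O((\delta_1\delta_2\delta_3)^{-1})$ slopes of irregular equations. This is the known exponent $1/3$.
\end{remark}

\section{Further applications}
\label{sec:appl}

We give two applications. The first concerns families in which slopes may repeat and only the coefficient vectors are required to be pairwise non--proportional. For three variables and arbitrary coefficients, any exponent $\kappa<5/31$ is obtained for large sets in \cite{Sh}, and Schoen's argument raises this to $1/6$. For integer coefficients of polynomial size we find the exact exponent, in any number of variables.

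\begin{theorem}\label{t:n}
Let $n\ge3$ and $\eps>0$. There is $C=C(n,\eps)$ with the following property. Let $2\le H\le p^{1/C}$, and let $A\subseteq\F_p$ avoid $t$ equations $a_1x_1+\dots+a_nx_n=\gamma$ with integers $0<|a_i|\le H$. If the vectors $(a_1,\dots,a_n)$ are pairwise non--proportional modulo $p$, then
$$
    |A|\le CH^\eps\,\frac p{t^{1/n}} \,.
$$
\end{theorem}
\begin{proof}
Let $\delta=|A|/p>0$ and $B=\{r\ne0 : |\FF A(r)|\ge\delta^n/4\}$, so that $|B|\le16\delta^{-2n}$. Let $a=b$ be the restriction of $|\FF A|$ to $B$, and let $\Lambda$ be the set of the ratios $a_2/a_1$. Take $k=\max\{2,\lceil8/\eps\rceil\}$ and $C\ge3k^2$, so that $\Lambda$ is $k$--admissible.

Divide each equation by $a_1$ and write its coefficients as $(1,\bar\lambda,\mu_3,\dots,\mu_n)$. These vectors are distinct. We expand the number of solutions as in (\ref{f:count}). The terms with $r\ne0$ and $r\notin B$ contribute at most $\delta^n/4$, and so do those with $r\ne0$ and $\bar\lambda r\notin B$. There are no solutions, so
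$$
    \frac{\delta^n}2\le\sum_ra(r)b(\bar\lambda r)\prod_{i=3}^n|\FF A(\mu_ir)| \,.
$$
For fixed $r\ne0$, the product has $\ell^2$--norm at most $\delta^{(n-2)/2}$ as a function of $(\mu_3,\dots,\mu_n)$. By Minkowski's inequality, the right--hand side has $\ell^2$--norm at most $\delta^{(n-2)/2}G_\lambda(0)$. Hence at most $4\delta^{-n-2}G_\lambda(0)^2$ of the equations have a given $\lambda$. Summing over $\lambda$ and using (\ref{f:spec2}), we obtain
$$
    t\ll_{n,\eps}H^\eps\delta^{-n(1+4/k)} \,.
$$
Since $t\le(2H)^n$, this gives $\delta\ll_{n,\eps}H^{\eps/n}H^{4/k}t^{-1/n}\le H^\eps t^{-1/n}$.
\end{proof}

By Example \ref{ex:interval}, the exponent $1/n$ is optimal for every $n$.

The second application concerns how much of $\F_p$ is covered by a sum of two dilates. By Remark \ref{r:Parseval}, the set $A_1+\lambda A_2$ misses $\theta p$ or more elements for $O((\delta_1\delta_2\theta)^{-1})$ values of $\lambda$. For fractions of small height the dependence on $\theta$ almost disappears.

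\begin{corollary}\label{c:cover}
For every $\eps>0$ there is $C_\eps$ such that the following holds. Let $2\le H\le p^{1/C_\eps}$ and $0<\theta\le1$, and let $A_1,A_2\subseteq\F_p$ have densities $\delta_1,\delta_2>0$. Then the number of $\lambda\in\Q^*$ with $H(\lambda)\le H$ and $|A_1+\bar\lambda A_2|\le(1-\theta)p$ is at most
$$
    \frac{C_\eps(H/\theta)^\eps}{\delta_1\delta_2} \,.
$$
\end{corollary}
\begin{proof}
There are at most $2H^2$ fractions of height at most $H$, so we may assume that $\delta_1\delta_2\ge1/(2H^2)$. For each $\lambda$ in question let $A_3$ be the complement of $-(A_1+\bar\lambda A_2)$. The triple $(A_1,A_2,A_3)$ avoids $x+\bar\lambda y+z=0$. Apply Theorem \ref{t:main} with $\delta_3=\theta$ and $k=\max\{2,\lceil20/\eps\rceil\}$. Then $(\delta_1\delta_2\theta)^{-5/k}\le(2H^2/\theta)^{\eps/4}$, and $k^{10\nu}\ll_\eps H^{\eps/2}$ by (\ref{f:divisor}).
\end{proof}

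S\'ark\"ozy \cite{Sarkozy} proved that $a+b=cd$ has a solution in $A\times B\times C\times D$ once $|A||B||C||D|$ exceeds a constant multiple of $p^3$. If there is no solution, then $A-dC$ misses $-B$ for every $d\in D$. So Corollary \ref{c:cover} with $\theta=|B|/p$ gives the following.

\begin{corollary}
Let $\eps$, $C_\eps$ and $H$ be as in Corollary \ref{c:cover}. Let $A,B,C\subseteq\F_p$ be arbitrary nonempty sets, and let $D\subseteq\F_p^*$ consist of residues of fractions of height at most $H$. If
$$
    |A||C||D|>C_\eps\,p^2\left(\frac{Hp}{|B|}\right)^\eps ,
$$
then $a+b=cd$ for some $a\in A$, $b\in B$, $c\in C$, $d\in D$.
\end{corollary}

The quantity $p^2$ cannot be lowered. Take for $C$ the interval of Example \ref{ex:interval} with $n=3$, let $A=B=-C$, and let $D$ consist of all positive fractions of height at most $H$. Then there are no solutions, while $|A||C||D|\gg p^2$.

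\end{document}
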